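\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A short proof for the Lagrangian phase equation]{A short solution of the Dirichlet problem for the Lagrangian phase equation with critical and supercritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S. Lu's theorem on the Dirichlet problem for the Lagrangian phase equation with critical and supercritical phase. The gradient and interior $C^2$ estimates are obtained directly for the Perron solution, by maximum principles at two and three points. They require no differentiation of the equation, no Jacobi inequality and no integral estimate.
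\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Lagrangian phase equation
\begin{align}\label{eq}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i=\theta(x)
\end{align}
in dimension $n\geq 3$, where $\lambda_1,\dots,\lambda_n$ denote the eigenvalues of $D^2u$. By Harvey and Lawson \cite{HL}, the phase $\theta$ is a potential for the mean curvature of the graph of $Du$. A constant phase gives the special Lagrangian equation. The following terminology is due to Yuan \cite{Y}.

\begin{defi}
Set $\Theta_c=\frac{(n-2)\pi}{2}$. A phase $\theta$ is subcritical, critical or supercritical according as $|\theta|$ is less than, equal to or greater than $\Theta_c$.
\end{defi}

Subcritical phases allow singular solutions, as shown by Nadirashvili and Vl\u{a}du\c{t} \cite{NV} and by Wang and Yuan \cite{WdY13}. For supercritical phases, the Dirichlet problem was solved by Collins, Picard and Wu \cite{CPW}; see also \cite{B2,CNS}. S. Lu \cite{Lu} then allowed the phase to reach the critical value. Our purpose is to give a simpler proof of his result.

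\begin{theo}[\cite{Lu}]\label{main}
Let $n\geq3$ and let $\Omega\subset\mathbb{R}^n$ be a bounded, strictly convex domain. Suppose that $\varphi\in C^{1,1}(\partial\Omega)$, $\theta\in C^{1,1}(\overline\Omega)$ and $\Theta_c\leq|\theta|<\frac{n\pi}{2}$ on $\overline\Omega$. Then, for any $0<\alpha<1$, there is exactly one $u\in C^{3,\alpha}(\Omega)\cap C^{0,1}(\overline\Omega)$ with
\begin{align*}
\begin{cases}
F(D^2u)=\theta(x) & \text{in }\Omega,\\
u=\varphi & \text{on }\partial\Omega.
\end{cases}
\end{align*}
It is smooth in $\Omega$ whenever $\theta$ is.
\end{theo}

Here $\varphi$ is the restriction of a function in $C^{1,1}(\mathbb{R}^n)$. Strict convexity has its usual meaning for this problem, namely uniform convexity: there is $R>0$ such that each $z\in\partial\Omega$ lies on the boundary of a ball of radius $R$ containing $\Omega$. If $\nu_z$ is the inner unit normal of that ball at $z$, this reads
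\begin{align}\label{convex}
|x-z|^2\leq 2R\,\nu_z\cdot(x-z),\qquad x\in\overline\Omega.
\end{align}

\begin{rema}
It would not suffice to assume that $\partial\Omega$ contains no segment. Take $\Omega=\{\sum_i x_i^4<1\}$, $\varphi=-x_1^2$ and $\theta=\frac{(n-1)\pi}{2}$. A solution is then convex, so $u((1-t^4)^{1/4}e_n)\leq -t^2$. As $u(e_n)=0$, it is not Lipschitz.
\end{rema}

The main difficulty in Theorem \ref{main} is the interior $C^2$ estimate. We obtain it in an explicit form.

\begin{theo}\label{C2}
Let $u\in C^2(B_1)$ solve \eqref{eq} with $\Theta_c\leq|\theta|<\frac{n\pi}{2}$. If $u$ and $\theta$ are Lipschitz in $B_1$ with constants $\Lambda$ and $L$, then
\begin{align*}
|D^2u(0)|\leq 2\exp\big(16\Lambda(16n\Lambda+L+1)\big).
\end{align*}
\end{theo}

For constant phase, the interior $C^2$ estimate is due to Warren and Yuan \cite{WY09,WY10} and Wang and Yuan \cite{WdY14}. They derive a Jacobi inequality by analysing third order terms, and combine it with the Michael--Simon inequalities and an induction on integrals of $\sigma_k(D^2u)$. Bhattacharya \cite{B1} and Lu \cite{Lu} carried this method over to $C^{1,1}$ phases. Shankar \cite{S} gave a pointwise proof for constant phase, which uses the Jacobi inequality, an Alexandrov type theorem and Savin's small perturbation theorem. Ding \cite{D} treated Lipschitz phases by geometric measure theory, with a constant that is not explicit. Interior gradient estimates were proved in \cite{BMS,CZZ}. To pass from the estimates to Theorem \ref{main}, Lu approximates by the supercritical solutions constructed in \cite{B2}.

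Our proof uses none of these results. It rests on the three-point maximum principle, which Hung, Liu and Trudinger \cite{HLT} introduced for the $\sigma_2$ and Monge--Amp\`ere equations, and which J. Lu and Yan \cite{LY} adapted to Hessian quotient equations. The test function of Section 3, the bound at the end points and the treatment of the localising term are those of these two papers, and the logarithmic modulus appears in \cite[Section 5]{LY}. We give the computation in full, moving the end points by a projection where they use a reflection.

We add three observations. First, \eqref{eq} is particularly well suited to this principle, because $F$ is additive on block diagonal matrices. The directions orthogonal to the three points cancel, and only an inequality between two arctangents is left. The linearized operator is never estimated, so its degeneracy at the critical phase plays no role. Second, the same projection, applied to a two-point function of Ishii--Lions type \cite{IL}, gives the gradient estimate in a few lines. (See \cite{LW} for a two-point argument at subcritical phase.) Third, both arguments apply to viscosity solutions once $u$ is mollified at the end points. Existence therefore follows from Perron's method, with no approximating problems and no comparison theorem for viscosity solutions. The only substantial results we quote are the Evans--Krylov--Caffarelli and Schauder theorems for uniformly elliptic equations.

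Section 2 contains the properties of $F$ that we need. The interior $C^2$ estimate is proved in Section 3, the gradient estimate in Section 4, and Theorem \ref{main} in Section 5.

\section{Preliminaries}

For a symmetric matrix $M$ of any size, $F(M)$ is the sum of the arctangents of its eigenvalues and $|M|$ is its operator norm. The function $F$ is smooth, odd and increasing, and its gradient at $P$ is $(I+P^2)^{-1}$. For $n\times n$ matrices,
\begin{align}\label{lip}
F(M-tI)\geq F(M)-nt,\qquad t\geq 0.
\end{align}
We denote by $M'$ the matrix $M$ without its first row and column, and we put $\xi'=\xi-\xi_1e_1$ for $\xi\in\mathbb{R}^n$.

In Theorems \ref{main} and \ref{C2} the phase cannot change sign. After replacing $u$ by $-u$ if necessary, we assume from now on that $\Theta_c\leq\theta<\frac{n\pi}{2}$.

The convexity in the next lemma was found by Yuan \cite{Y}. We include a proof.

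\begin{lemm}\label{algebra}
Let $\Theta_c\leq c<\frac{n\pi}{2}$, and let $\mathcal{A}_c$ be the set of symmetric $n\times n$ matrices with $F(M)\geq c$.
\begin{enumerate}
\item $\mathcal{A}_c$ is convex. Hence $M\in\mathcal{A}_c$ if and only if
\begin{align*}
\tr\big[(I+P^2)^{-1}(M-P)\big]\geq0\quad\text{for all $P$ with }F(P)=c.
\end{align*}
\item If $M\in\mathcal{A}_c$, then in every orthonormal basis
\begin{align*}
\arctan M_{11}+F(M')\geq c\qquad\text{and}\qquad M'\geq -M_{11}I.
\end{align*}
In particular, $|M|$ is the largest eigenvalue of $M$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $\alpha_i=\frac\pi2-\arctan\lambda_i\in(0,\pi)$. We claim that the set $U_k=\{\lambda\in\mathbb{R}^k:\alpha_1+\dots+\alpha_k<\pi\}$ is convex, and that $f_k=\cot(\alpha_1+\dots+\alpha_k)$ is concave on it. For $k=1$ we have $U_1=\mathbb{R}$ and $f_1=\lambda_1$. Next, $U_{k+1}$ is the part of $U_k\times\mathbb{R}$ where $f_k+\lambda_{k+1}>0$, and
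\begin{align*}
f_{k+1}=g(f_k,\lambda_{k+1}),\qquad g(p,q)=\frac{pq-1}{p+q}=q-\frac{1+q^2}{p+q}.
\end{align*}
On $\{p+q>0\}$ the function $g$ is concave, and increasing in $p$. The claim follows by induction.

The set $\Gamma_c=\{\lambda\in\mathbb{R}^n:\sum_i\arctan\lambda_i\geq c\}$ is a superlevel set of $f_n$ if $c>\Theta_c$, and is the closure of $U_n$ if $c=\Theta_c$. So it is convex. By Schur's theorem, the diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalues. Therefore $M\in\mathcal{A}_c$ if and only if
\begin{align}\label{diag}
(M_{11},\dots,M_{nn})\in\Gamma_c\quad\text{in every orthonormal basis}.
\end{align}
Thus the closed set $\mathcal{A}_c$ is convex, and so it is the intersection of its tangent half-spaces. This is (1).

For (2), rotate $e_2,\dots,e_n$ so that $M'$ is diagonal. Then \eqref{diag} is the first inequality. It also gives $\arctan M_{11}+\arctan M_{ii}\geq c-\Theta_c\geq0$ for $i>1$, which is the second.
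\end{proof}

Subsolutions, supersolutions and solutions are continuous, and are understood in the viscosity sense. Thus $u$ is a subsolution if $F(D^2\phi(x))\geq\theta(x)$ whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x$. It is a supersolution if $F(D^2\phi(x))\leq\theta(x)$ at local minima. We write $u_\epsilon$ for the convolution of $u$ with a nonnegative mollifier in $C_c^\infty(B_\epsilon)$.

\begin{lemm}\label{mollify}
If $u$ is a subsolution of \eqref{eq} in $B_\epsilon(y)$, then $F(D^2u_\epsilon(y))\geq\inf_{B_\epsilon(y)}\theta$.
\end{lemm}

\begin{proof}
Let $c$ be the infimum and let $F(P)=c$. By Lemma \ref{algebra}(1),
\begin{align*}
\tr\big[(I+P^2)^{-1}(D^2u-P)\big]\geq0\quad\text{in }B_\epsilon(y)
\end{align*}
in the viscosity sense. After a linear change of variables, this says that $u-\frac12x^TPx$ is subharmonic. Convolution preserves subharmonicity, so $D^2u_\epsilon(y)$ satisfies the same inequality. Since $P$ is arbitrary, $D^2u_\epsilon(y)\in\mathcal{A}_c$.
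\end{proof}

Finally, we recall the regularity theorem of Evans, Krylov and Caffarelli; see \cite[Theorems 6.6 and 8.1]{CC}.

\begin{theo}\label{EK}
Let $G(M,x)$ be concave and uniformly elliptic in $M$, with
\begin{align*}
|G(M,x)-G(M,y)|\leq C(1+|M|)|x-y|.
\end{align*}
Then every viscosity solution of $G(D^2u,x)=0$ is locally $C^{2,\beta}$ for some $\beta\in(0,1)$.
\end{theo}

\section{Interior $C^2$ estimate}

We prove a version of Theorem \ref{C2} for viscosity solutions.

\begin{theo}\label{semiconcave}
Let $u$ be a viscosity solution of \eqref{eq} in $B_1$, and let $u$ and $\theta$ be Lipschitz with constants $\Lambda$ and $L$. Set
\begin{align*}
a=16\Lambda,\qquad K=4(na+L+1),\qquad N=2e^{4K\Lambda}.
\end{align*}
Then
\begin{align*}
u(h)+u(-h)-2u(0)\leq N|h|^2\qquad\text{for }|h|\leq\tfrac{1}{4K}.
\end{align*}
\end{theo}

\begin{proof}
Let $\omega(t)=\frac1K\log(1+KNt)$. It is concave, with $\omega(t)\leq Nt$ and $\omega(\frac1{2K})>4\Lambda$. Its derivative $\omega'(t)=(N^{-1}+Kt)^{-1}$ is convex, so $\omega(d)/d\geq\omega'(d/2)$. For $0<d\leq\frac1{2K}$ we have $N^{-1}+Kd\leq1$, and therefore
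\begin{align}\label{gap}
\begin{split}
\arctan\frac{\omega(d)}{d}-\arctan\omega'(d)
&\geq\arctan\Big(\frac1N+Kd\Big)-\arctan\Big(\frac1N+\frac{Kd}{2}\Big)\\
&\geq\frac{Kd}{4}=(na+L+1)d.
\end{split}
\end{align}

On the compact set of all $(x,e,r,s)$ with $|x|\leq\frac12$, $|e|=1$, $r,s\geq0$ and $r+s\leq\frac1{2K}$, consider
\begin{align*}
W=s\,u(x+re)+r\,u(x-se)-(r+s)u(x)-\frac{rs}{2}\big(\omega(r+s)+a|x|^2\big).
\end{align*}
It suffices to show that $W\leq0$, for then we may take $x=0$, $r=s=|h|$ and $re=h$.

Suppose that $\max W>0$. The Lipschitz bound for $u$ gives
\begin{align*}
W\leq\frac{rs}{2}\big(4\Lambda-\omega(r+s)-a|x|^2\big).
\end{align*}
So on the set $\{W\geq\frac12\max W\}$ we have $|x|<\frac12$ and $r+s<\frac1{2K}$, and $r,s$ have a positive lower bound. Let $W_\epsilon$ be obtained from $W$ by replacing $u$ with $v=u_\epsilon$ in the first two terms only. Since $W_\epsilon\to W$ uniformly, for small $\epsilon$ the maximum of $W_\epsilon$ is attained at a point $(x,e,r,s)$ of that set. Fix $\epsilon$ so small that also $L\epsilon<r+s$. Rotate the coordinates so that $e=e_1$, and write
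\begin{align*}
d=r+s,\qquad y=x+re_1,\qquad z=x-se_1,\qquad M=\frac{sD^2v(y)+rD^2v(z)}{d}.
\end{align*}

\medskip

\textit{The end points.} Varying $e$ on the unit sphere, we find
\begin{align}\label{first}
\big(Dv(y)-Dv(z)\big)\cdot\xi'=0\qquad\text{for all }\xi\in\mathbb{R}^n.
\end{align}
Varying $r$ alone, we find
\begin{align*}
0\geq\partial_r^2W_\epsilon=s\Big(v_{11}(y)-\omega'(d)-\frac r2\omega''(d)\Big).
\end{align*}
Hence $v_{11}(y)\leq\omega'(d)$. In the same way $v_{11}(z)\leq\omega'(d)$, and so $M_{11}\leq\omega'(d)$.

Let $c$ be the infimum of $\theta$ over $B_\epsilon(y)\cup B_\epsilon(z)$. Then $c\geq\Theta_c$ and
\begin{align*}
c\geq\theta(x)-L(d+\epsilon)>\theta(x)-(L+1)d.
\end{align*}
By Lemma \ref{mollify} and the convexity of $\mathcal{A}_c$, we have $M\in\mathcal{A}_c$. Lemma \ref{algebra}(2) now gives
\begin{align}\label{ends}
\arctan\omega'(d)+F(M')>\theta(x)-(L+1)d.
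\end{align}

\medskip

\textit{The middle point.} Evaluate $W_\epsilon$ at $(x+\xi,e_1,r-\xi_1,s+\xi_1)$. The end points become $y+\xi'$ and $z+\xi'$, while $d$ does not change. It follows that $u(x+\xi)-\phi(\xi)/d$ has a local minimum at $\xi=0$, where
\begin{align*}
\phi(\xi)={}&(s+\xi_1)v(y+\xi')+(r-\xi_1)v(z+\xi')\\
&-\tfrac12(r-\xi_1)(s+\xi_1)\big(\omega(d)+a|x+\xi|^2\big).
\end{align*}
In the Hessian of $\phi$, the mixed term $2\xi_1(Dv(y)-Dv(z))\cdot\xi'$ vanishes by \eqref{first}. What remains is
\begin{align*}
\xi^TD^2\phi(0)\xi={}&d\,(\xi')^TM\xi'+\omega(d)\xi_1^2\\
&+a\big(|x|^2\xi_1^2-2(r-s)\xi_1\,x\cdot\xi-rs|\xi|^2\big).
\end{align*}
The last bracket equals $|\xi_1x-(r-s)\xi|^2-(r^2-rs+s^2)|\xi|^2$, which is at least $-d^2|\xi|^2$. Thus
\begin{align*}
\frac1dD^2\phi(0)\geq\begin{pmatrix}\omega(d)/d&0\\0&M'\end{pmatrix}-adI.
\end{align*}
Since $u$ is a supersolution, \eqref{lip} yields
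\begin{align}\label{middle}
\arctan\frac{\omega(d)}{d}+F(M')\leq\theta(x)+nad.
\end{align}

Subtracting \eqref{ends} from \eqref{middle}, we contradict \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2}]
Letting $h\to0$ in Theorem \ref{semiconcave} gives $D^2u(0)\leq NI$. Hence $|D^2u(0)|\leq N$ by Lemma \ref{algebra}(2).
\end{proof}

\section{Gradient estimate}

In this section $\Omega$ is a bounded domain, and $u\in C(\overline\Omega)$ satisfies
\begin{align}\label{boundary}
|u(x)-u(z)|\leq\Lambda_0|x-z|\qquad\text{for }x\in\overline\Omega,\ z\in\partial\Omega,
\end{align}
with some $\Lambda_0>0$. The first lemma will make the Perron solution continuous. It is the barrier argument known for $k$-convex functions with $k>\frac n2$; see \cite{TW}.

\begin{lemm}\label{holder}
If $u$ is a subsolution of \eqref{eq} satisfying \eqref{boundary}, then
\begin{align*}
|u(y)-u(x)|\leq\Lambda_0(\diam\Omega)^{1/2}|y-x|^{1/2}\qquad\text{for }x,y\in\overline\Omega.
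\end{align*}
\end{lemm}

\begin{proof}
Fix $x$ and let $\phi(y)=u(x)+\Lambda_0(\diam\Omega)^{1/2}|y-x|^{1/2}$. Then $u\leq\phi$ on $\partial\Omega\cup\{x\}$. At $y\neq x$, the eigenvalues of $D^2\phi$ are $m,\dots,m,-\frac m2$ for some $m>0$. Since $n\geq3$,
\begin{align*}
F(D^2\phi)=\Theta_c-(n-1)\arctan\frac1m+\arctan\frac2m<\Theta_c.
\end{align*}
So $u-\phi$ has no local maximum in $\Omega\setminus\{x\}$, and $u\leq\phi$ on $\overline\Omega$.
\end{proof}

\begin{lemm}\label{gradient}
Let $u$ be a viscosity solution of \eqref{eq} satisfying \eqref{boundary}, and let $\kappa$ be a constant with $\theta<n\arctan\kappa$ in $\Omega$. Then $u$ is Lipschitz on $\overline\Omega$ with constant $\Lambda=\Lambda_0+\kappa\diam\Omega$.
\end{lemm}

\begin{proof}
Let $\eta(t)=\Lambda t-\frac\kappa2t^2$, so that $\Lambda_0t\leq\eta(t)\leq\Lambda t$ for $0\leq t\leq\diam\Omega$. We show that
\begin{align*}
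Z(x,y)=u(y)-u(x)-\eta(|y-x|)\leq0\qquad\text{on }\overline\Omega\times\overline\Omega.
\end{align*}
Otherwise, by \eqref{boundary}, the compact set $\{Z\geq\frac12\max Z\}$ lies in $\Omega\times\Omega$ and misses the diagonal. Let $v=u_\epsilon$. For small $\epsilon$, the maximum of $v(y)-u(x)-\eta(|y-x|)$ over this set is attained at an interior point $(x,y)$. Choose coordinates with $y-x=re_1$, $r>0$, and put $M=D^2v(y)$.

Moving $y$ along $e_1$ gives $M_{11}\leq\eta''=-\kappa$. By Lemma \ref{mollify} and Lemma \ref{algebra}(2), it follows that $M'\geq\kappa I$. Moving the pair to $(x+\xi,y+\xi')$, we see that $u(x+\xi)-\phi(\xi)$ has a local minimum at $\xi=0$, where
\begin{align*}
\phi(\xi)=v(y+\xi')-\eta(r-\xi_1),\qquad D^2\phi(0)=\begin{pmatrix}\kappa&0\\0&M'\end{pmatrix}\geq\kappa I.
\end{align*}
Since $u$ is a supersolution, $\theta(x)\geq n\arctan\kappa$. This is a contradiction.
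\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
\textit{Step 1: a Lipschitz viscosity solution.} Fix $\kappa$ with $n\arctan\kappa>\max_{\overline\Omega}\theta$, and let $A=R(\kappa+\|D^2\varphi\|_{L^\infty})$. For $z\in\partial\Omega$ define
\begin{align*}
\underline{w}_z(x)&=\varphi(z)+(D\varphi(z)-A\nu_z)\cdot(x-z)+\tfrac\kappa2|x-z|^2,\\
\overline{w}_z(x)&=\varphi(z)+(D\varphi(z)+A\nu_z)\cdot(x-z).
\end{align*}
By \eqref{convex}, we have $\underline w_z\leq\varphi\leq\overline w_z$ on $\overline\Omega$, with equality at $z$. These functions have a common Lipschitz constant $\Lambda_0$ on $\overline\Omega$, and each $\underline w_z$ is a subsolution.

We apply Perron's method. Let $\mathcal{S}$ be the family of subsolutions $w\in C(\overline\Omega)$ such that $\underline w_z\leq w\leq\overline w_z$ for all $z\in\partial\Omega$. A supremum of subsolutions, if continuous, is a subsolution \cite[Lemma 4.2]{CIL}. In particular $\sup_z\underline w_z\in\mathcal{S}$. Every member of $\mathcal{S}$ equals $\varphi$ on $\partial\Omega$ and satisfies \eqref{boundary}, so $\mathcal{S}$ is equicontinuous by Lemma \ref{holder}. Hence $u=\sup_{w\in\mathcal{S}}w$ is continuous and belongs to $\mathcal{S}$.

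Suppose that $u$ is not a supersolution. Then some $\phi\in C^2$ touches $u$ from below at a point $x_0\in\Omega$ where $F(D^2\phi)>\theta$. For small $\rho>0$, the function $\phi+\rho(\rho^2-|x-x_0|^2)$ is a subsolution in $B_{2\rho}(x_0)$, and is at most $u$ where $\rho\leq|x-x_0|<2\rho$. Replace $u$ in $B_{2\rho}(x_0)$ by its maximum with this function. We obtain a subsolution $w\geq u$ with $w=\varphi$ on $\partial\Omega$ and $w(x_0)>u(x_0)$. As $\overline w_z$ is affine and $F(0)<\theta$, the difference $w-\overline w_z$ has no interior maximum. So $w\leq\overline w_z$ for all $z$, and $w\in\mathcal{S}$, contrary to the definition of $u$.

Thus $u$ is a viscosity solution with boundary value $\varphi$. By Lemma \ref{gradient}, $u\in C^{0,1}(\overline\Omega)$.

\medskip

\textit{Step 2: interior regularity.} Let $\Omega'\Subset\Omega$ and let $\rho$ be its distance from $\partial\Omega$. Apply Theorem \ref{semiconcave} to $\rho^{-2}u(x+\rho\,\cdot)$ for each $x\in\Omega'$. We obtain a constant $N\geq\kappa$ such that
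\begin{align}\label{second}
u(x+h)+u(x-h)-2u(x)\leq N|h|^2\qquad\text{for $x\in\Omega'$ and small $h$}.
\end{align}

We now pass to a concave, uniformly elliptic equation by the usual device of taking tangent planes. For a symmetric matrix $P$, let $P_x=P+\tau I$, where $\tau$ is the unique number with $F(P+\tau I)=\theta(x)$. By the implicit function theorem, $\tau$ is a smooth function of $P$ and of the value $\theta(x)$. Hence
\begin{align*}
G(M,x)=\min_{|P|\leq N}\tr\big[(I+P_x^2)^{-1}(M-P_x)\big]
\end{align*}
satisfies the hypotheses of Theorem \ref{EK}. We check that $G(D^2u,x)=0$ in $\Omega'$ in the viscosity sense. Let $\phi\in C^2$, $x\in\Omega'$ and $M=D^2\phi(x)$.

If $u-\phi$ has a local maximum at $x$, then $F(M)\geq\theta(x)$. So $G(M,x)\geq0$ by Lemma \ref{algebra}(1).

If $u-\phi$ has a local minimum at $x$, then $F(M)\leq\theta(x)<F(NI)$, and $M\leq NI$ by \eqref{second}. Choose $P$ on the segment from $M$ to $NI$ with $F(P)=\theta(x)$. Then $P_x=P$ and $M\leq P\leq NI$, and $|P|\leq N$ by Lemma \ref{algebra}(2). So $G(M,x)\leq0$.

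By Theorem \ref{EK}, $u\in C^2(\Omega)$, and so $u$ solves \eqref{eq} classically. By Schauder theory \cite[Lemma 17.16]{GT}, a $C^2$ solution belongs to $C^{k+2,\alpha}(\Omega)$ if $\theta\in C^{k,\alpha}(\Omega)$, where $k\geq1$ and $0<\alpha<1$. Hence $u\in C^{3,\alpha}(\Omega)$, and $u$ is smooth if $\theta$ is.

\medskip

\textit{Step 3: uniqueness.} Let $u$ and $\tilde u$ be two solutions, and let $t>0$. At an interior maximum of $u-\tilde u+t|x|^2$ we would have $D^2u<D^2\tilde u$, and so $F(D^2u)<F(D^2\tilde u)$, which is impossible. The maximum is therefore attained on $\partial\Omega$. Letting $t\to0$ gives $u\leq\tilde u$, and by symmetry $u=\tilde u$.
\end{proof}

\begin{rema}
Before the appeal to Schauder theory, only the Lipschitz continuity of $\theta$ was used. For Lipschitz phases the proof therefore gives a unique solution in $C^2(\Omega)\cap C^{0,1}(\overline\Omega)$. The extension of Theorem \ref{main} to such phases was first obtained by Ding \cite{D}.
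\end{rema}

\end{document}
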